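# Repeated LexBFS on cocomparability graphs: the Dusart–Habib conjecture fails, and the longest period is $n^{n/2-o(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dusart and Habib conjectured that repeated LexBFS⁺ sweeps on a cocomparability graph always end in a cycle of length two. We give a counterexample on ten vertices. We then show that the longest cycle on cocomparability graphs with at most $n$ vertices has length $n^{n/2-o(n)}$, and that deciding whether all cycles have length two is PSPACE-complete. All our examples are covered by three cliques.

## 1. Introduction

Lexicographic breadth-first search (LexBFS) visits the vertices of a graph $G$ one at a time. A vertex *distinguishes* two other vertices if it is adjacent to exactly one of them. An unvisited vertex $x$ has higher priority than an unvisited vertex $y$ if the earliest visited vertex distinguishing them is adjacent to $x$. At each step, LexBFS visits a vertex of highest priority. We call any resulting ordering a *sweep*.

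Given an ordering $\sigma$, the sweep $T\sigma=\mathrm{LexBFS}^+(G,\sigma)$ breaks each tie in favour of the vertex that is last in $\sigma$. Every orbit of $T$ ends in a cycle. The maximum length of a cycle of $T$ is denoted $\mathrm{LexCycle}(G)$.

An ordering is a *cocomparability ordering* if, whenever $x<y<z$ and $xz$ is an edge, at least one of $xy,yz$ is an edge. A graph with such an ordering is a *cocomparability graph*.

**Conjecture (Dusart and Habib [4]).** Every cocomparability graph with at least two vertices has $\mathrm{LexCycle}(G)=2$.

### Previous results

Dusart and Habib [4] proved that $n$ sweeps on an $n$-vertex cocomparability graph produce a cocomparability ordering. This was recently improved to $\lceil n/2\rceil$ sweeps [8, Theorem C.2]. These bounds do not control the eventual period.

The conjecture is known for interval graphs [4, 1]. Charbit, Habib, Mouatadid and Naserasr [1] proved it for cocomparability graphs with no induced domino (the $2\times3$ grid). Gao and Xu [5] proved it for those with no induced $\overline{P_2\cup P_3}$.

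Charbit et al. also constructed graphs with LexCycle at least 3, 4 and 12. All of these contain asteroidal triples, so none is a cocomparability graph. They left the following questions open, even for general graphs:

- Can LexCycle be superpolynomial in $n$?
- Is it bounded by a function of the asteroidal number?
- Is it monotone under taking induced subgraphs?
- Can one graph have cycles of two different lengths?

To my knowledge, the conjecture and these questions have remained open.

### New results

Call $G$ *three-layered* if its vertices can be partitioned into cliques $L_0,L_1,L_2$ with no edge between $L_0$ and $L_2$. Listing the layers in order gives a cocomparability ordering. Indeed, a vertex lying between the ends of an edge shares a layer with one of them.

**Theorem 1.** The conjecture fails for a three-layered graph on ten vertices. Moreover:

1. For every $\ell\ge1$, some three-layered graph with at most $4\ell+13$ vertices has LexCycle exactly $2\ell$.
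2. Every finite nonempty multiset of positive even integers is the multiset of cycle lengths of $T$ on some three-layered graph.
3. Some three-layered graph with LexCycle 2 has an induced subgraph with LexCycle 4.

**Theorem 2.** Let $\Lambda(n)$ be the maximum LexCycle of a cocomparability graph with at most $n$ vertices. There is a constant $\gamma>0$ such that, for all large $n$,
$$\left(\frac{\gamma n}{\ln n}\right)^{n/2}\le\Lambda(n)\le 2\,\lfloor n/2\rfloor!.$$
In particular, $\Lambda(n)=n^{n/2-o(n)}$. The upper bound holds for all $n$, and the lower bound holds already for three-layered graphs.

**Theorem 3.** Deciding whether $\mathrm{LexCycle}(G)=2$ is PSPACE-complete, even for three-layered graphs.

Cocomparability graphs have asteroidal number at most two, so these theorems answer all four questions above. They also show that the transitive orientation procedure proposed in [1], which sweeps until $\sigma_i=\sigma_{i-2}$, need not terminate.

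The examples lie just outside the known positive cases. They have independence number at most three, whereas graphs with independence number at most two are domino-free. They also contain no induced $2\times4$ grid, since that grid has four independent vertices. So the domino-free theorem does not extend to any longer ladder.

### Method

Laurent and Seminaroti [7] introduced Similarity-First Search, in which one weighted pivot splits the unvisited vertices into many ordered classes. They analyse repeated sweeps through two *anchors*, which are exchanged by each sweep, and a sequence of *layers*, whose order is reversed by each sweep [7, Section 4]. For interval graphs, the exchange of end-vertices goes back to [3].

They use this structure to prove convergence on Robinsonian matrices. We use a similar structure to make the sweeps compute. Two anchors force the sweeps to pass back and forth through three layers. Vertices with nested neighbourhoods, one for each threshold, act like a weighted pivot. One such family in each outer layer lets us prescribe the priorities in the middle layer separately for the two directions. Information can then travel up along one route and return along another.

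## 2. A counterexample on ten vertices

Take the cliques $\{0,1,2\}$, $\{3,4,5,6\}$ and $\{7,8,9\}$. Join the outer vertices to the middle clique as follows.

| vertex | 0 | 1 | 2 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| middle neighbours | 3, 4 | 3, 5 | 4, 6 | 3, 6 | 4, 5 | 5, 6 |

Running LexBFS⁺ gives
$$\begin{aligned}
\sigma&=0\,1\,2\mid3\,4\,5\,6\mid7\,8\,9,\\
T\sigma&=9\,8\,7\mid5\,6\,4\,3\mid1\,2\,0,\\
T^2\sigma&=0\,2\,1\mid4\,3\,6\,5\mid8\,7\,9,\\
T^3\sigma&=9\,7\,8\mid6\,5\,3\,4\mid2\,1\,0,\\
T^4\sigma&=0\,1\,2\mid3\,4\,5\,6\mid7\,8\,9=\sigma.
\end{aligned}$$
In each new row, the first layer is the last layer of the preceding row, reversed. Each later layer is sorted lexicographically by its neighbours in the layer just visited. This cycle has length four, so the conjecture is false.

## 3. Anchors and layers

For distinct subsets $I,J$ of a linearly ordered finite set, say that $I$ *beats* $J$ if the first element of $I\triangle J$ lies in $I$. This is a strict linear order on subsets, and every set beats its proper subsets.

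We use two immediate consequences of the definition of the search.

- **(R1)** If some vertex preceding both $x$ and $y$ in a sweep distinguishes them, then the first such vertex is adjacent to the earlier of $x,y$.
- **(R2)** If no vertex preceding both $x$ and $y$ in $T\sigma$ distinguishes them, then their order in $T\sigma$ is opposite to their order in $\sigma$.

A sweep also visits vertices in nondecreasing distance from its first vertex.

**Lemma 4.** Let $G$ be three-layered, with $L_1\ne\emptyset$. Suppose that each of $L_0,L_2$ contains a vertex adjacent to all of $L_1$, and exactly one vertex with no neighbour in $L_1$. Denote the latter vertices by $r_0\in L_0$ and $s_0\in L_2$. Call a sweep an *up-sweep* if it starts at $r_0$, and a *down-sweep* if it starts at $s_0$.

(a) Up-sweeps end at $s_0$ and down-sweeps end at $r_0$. Every orbit of $T$ eventually alternates between the two kinds.

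(b) An up-sweep visits the layers in the order $L_0,L_1,L_2$. A down-sweep visits them in the opposite order.

(c) In either kind of sweep, let $x,y$ lie in the same layer. If their neighbourhoods in the layer visited just before differ, the vertex whose neighbourhood beats the other comes first. In all other cases, including the first layer, if the sweep is $T\sigma$ then their order is opposite to that in $\sigma$.

*Proof.* Suppose a sweep starts in $L_0$. Every vertex of $L_0\cup L_1$ is at distance at most two from the start, and $s_0$ is at distance at least three. So $s_0$ is visited after $L_0\cup L_1$. Any other vertex of $L_2$ still unvisited at that moment would be adjacent to every visited neighbour of $s_0$, and also to a vertex of $L_1$. It would have higher priority than $s_0$. Hence $s_0$ is last.

Symmetrically, a sweep starting in $L_2$ ends at $r_0$. A sweep starting in $L_1$ visits all of $L_1$ before $r_0$, so it ends outside $L_1$. Since $T\sigma$ starts at the last vertex of $\sigma$, (a) follows.

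For (b), the sets $L_0\setminus\{r_0\}$, $L_1$, $L_2\setminus\{s_0\}$ and $\{s_0\}$ are at distances $1,2,3,4$ from $r_0$. The case of $s_0$ is symmetric.

For (c), an earlier vertex distinguishing $x,y$ can only lie in the layer visited just before theirs. Now apply (R1) and (R2). ∎

## 4. Simulating networks by sweeps

A *network* consists of disjoint nonempty finite sets $X_1,\dots,X_m$, called *registers*, with union $X$, and an *input set* $I(x)\subseteq X$ for each $x\in X$. Distinct elements of the same register must have distinct input sets.

A *state* $\pi=(\pi_1,\dots,\pi_m)$ consists of a linear order on each register. We also regard it as an order on $X$, by concatenation. The next state $F(\pi)$ is defined by
$$x\text{ precedes }y\text{ in }F(\pi)_j\iff I(x)\text{ beats }I(y)\text{ with respect to }\pi\qquad(x,y\in X_j).$$

The register $X_j$ is *forward* if $I(x)\subseteq X_1\cup\dots\cup X_{j-1}$ for all $x\in X_j$. Otherwise it is a *feedback* register. Let $Y$ be the union of the feedback registers. Forward registers will cost half as many vertices, which matters for the exponent in Theorem 2.

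**Theorem 5.** From a network one can construct, in polynomial time, a three-layered graph with at most
$$2|X|+2|Y|+5m+8$$
vertices, such that the cycles of $F$ correspond bijectively to the cycles of $T$. A cycle of length $\ell$ corresponds to a cycle of length $2\ell$.

### Construction

Create vertices $a_x,d_x$ for each $x\in X$, and further vertices $b_x,c_x$ for each $x\in Y$. For $x\notin Y$, let $c_x$ be another name for $d_x$.

Let $A_j,C_j,D_j$ be the sets of vertices $a_x,c_x,d_x$ with $x\in X_j$. Thus $C_j=D_j$ for a forward register. Put $B=\{b_x:x\in Y\}$. Add a vertex $p$ and a set $Q=\{q_1,\dots,q_{m+1}\}$.

Let $\mathcal C$ list the sets $C_j$ of the feedback registers, by increasing $j$. The middle layer $L_1$ is the union of the following *blocks*, which we list in two ways:
$$\begin{aligned}
\text{up list:}&\quad \{p\},\ \mathcal C,\ D_1,\dots,D_m,\ Q;\\
\text{down list:}&\quad Q,\ D_1,\dots,D_m,\ \mathcal C,\ \{p\}.
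\end{aligned}$$
Let $t\le2m+2$ be the number of blocks. Using new vertices $r_i,s_i$, set
$$L_0=A_1\cup\dots\cup A_m\cup\{r_0,\dots,r_t\},\qquad L_2=B\cup\{s_0,\dots,s_t\}.$$

Make each layer a clique. The edges between layers are exactly these:

1. For $x\in X$, join $d_x$ to $a_x$, and join $c_x$ to every $a_y$ with $y\in I(x)$.
2. For $x\in Y$, join $b_x$ to $c_x$, $d_x$ and $p$.
3. Join every vertex of $A_j$ to $p,q_1,\dots,q_j$.
4. Join $r_i$ to all vertices in the first $i$ blocks of the up list. Join $s_i$ to all vertices in the first $i$ blocks of the down list.

The vertex bound holds, and the graph satisfies the hypotheses of Lemma 4.

### Proof of Theorem 5

We use Lemma 4(c) throughout.

**Step 1: the end of any up-sweep.** The vertex $p$ is adjacent to all of $L_0\setminus\{r_0\}$, while every other vertex of $L_1$ misses both $r_0$ and $r_1$. So $p$ is first in $L_1$.

In $L_2$, only $s_t$ is adjacent to all of $L_1$. The other neighbours of $p$ in $L_2$ form $B$. The remaining vertices have strictly nested neighbourhoods. Therefore $L_2$ is ordered as
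$$s_t,\ B,\ s_{t-1},\dots,s_0.$$

**Step 2: the following down-sweep.** This sweep begins with $s_0,\dots,s_{t-1}$. For $i<i'$, the first vertex distinguishing a member of the $i$th block of the down list from a member of the $i'$th block is $s_i$. It is adjacent to the former. So the blocks of $L_1$ appear in down-list order.

In particular, $Q$ comes first in $L_1$. Within $Q$, the vertex $r_t$ is adjacent to everything, the vertices of $A_j$ are adjacent to exactly $q_1,\dots,q_j$, and the other $r_i$ have no neighbours. The $r_i$ have strictly nested neighbourhoods in $L_1$. Therefore $L_0$ is ordered as $r_t,A_m,\dots,A_1,r_{t-1},\dots,r_0$. The next up-sweep consequently begins with
$$r_0,\dots,r_{t-1},\ A_1,\dots,A_m,\ r_t. \tag{1}$$

**Step 3: up-sweeps beginning as in (1).** The orders inside the sets $A_j$ specify a state $\pi$. Every state occurs in some such sweep, because any ordering of a clique can begin a sweep. We show that $\pi$ determines the whole sweep.

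As in Step 2, the vertices $r_0,\dots,r_{t-1}$ put the blocks of $L_1$ in up-list order. No $r_i$ distinguishes two vertices of one block. The orders inside the blocks are as follows.

- If $X_j$ is a feedback register, then $C_j$ is ordered by $F(\pi)_j$ and $D_j$ is ordered by $\pi_j$.
- If $X_j$ is forward and $x\in X_j$, the neighbours of $c_x=d_x$ among the $a$-vertices correspond to $I(x)\cup\{x\}$. For distinct $x,y\in X_j$, the set $I(x)\triangle I(y)$ is nonempty and precedes $X_j$. So $C_j=D_j$ is ordered by $F(\pi)_j$.
- The block $Q$ is ordered as $q_1,\dots,q_{m+1}$, by strict inclusion of neighbourhoods.

For distinct $x,y\in Y$, the vertices distinguishing $b_x,b_y$ are $c_x,c_y,d_x,d_y$. The first two precede the last two. So the vertices $b_x$ appear in the same order as the corresponding vertices $c_x$. Together with Step 1, this determines the sweep. Denote it by $\sigma_\pi$.

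**Step 4: two sweeps perform one update.** Consider $T\sigma_\pi$. By Step 2, its middle layer follows the down list.

We claim that every $D_j$ is ordered by the reverse of $F(\pi)_j$. For a feedback register, the only vertices of $L_2$ distinguishing $d_x,d_y\in D_j$ are $b_x,b_y$, and the order of $B$ has been reversed. For a forward register, no vertex of $L_2$ distinguishes two members of $D_j$, so their previous order is reversed. This proves the claim.

Now take distinct $x,y\in X_j$. The vertices $a_x,a_y$ are distinguished by $d_x$ and $d_y$. Any other vertex distinguishing them is some $c_z$ with $I(z)\cap X_j\ne\emptyset$. Either $z\in Y$, and $c_z$ lies in a block of $\mathcal C$, or $z$ lies in a forward register $X_i$ with $i>j$, and $c_z\in D_i$. In both cases $c_z$ comes after $D_j$.

Hence $A_j$ is also ordered by the reverse of $F(\pi)_j$. The next sweep reverses $L_0$, so
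$$T^2\sigma_\pi=\sigma_{F(\pi)}. \tag{2}$$

Every cycle of $T$ alternates between up-sweeps and down-sweeps. Each of its up-sweeps is the image under $T^2$ of an up-sweep, and therefore has the form $\sigma_\pi$ by Steps 1–3. The map $\pi\mapsto\sigma_\pi$ is injective, so (2) gives the required bijection. ∎

## 5. Cycle lengths and complexity

**Lemma 6.** Let $\Phi:\{0,1\}^m\to\{0,1\}^m$. Suppose its $j$th coordinate depends only on the variables in a nonempty set $S_j\subseteq\{1,\dots,m\}$. Then there is a network with registers of sizes $2^{|S_j|}$ whose multiset of cycle lengths equals that of $\Phi$.

*Proof.* Put $X_j=\{j\}\times\{0,1\}^{S_j}$. Give the element $(j,\alpha)$ the *value* $\Phi_j(\alpha)$, and define
$$I(j,\alpha)=\bigcup_{i\in S_j}\{x\in X_i:x\text{ has value }\alpha_i\}.$$
For a state $\pi$, let $v(\pi)_i$ be the value of the first element of $\pi_i$.

Let $\alpha\ne\beta$, and let $i\in S_j$ be the least index at which they differ. The set $I(j,\alpha)\triangle I(j,\beta)$ contains all of $X_i$ and nothing from earlier registers. So the input sets are distinct, and $(j,\alpha)$ precedes $(j,\beta)$ in $F(\pi)$ exactly when $\alpha_i=v(\pi)_i$.

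For any $u\in\{0,1\}^m$, let $h(u)$ be the state defined by this comparison rule, with $u$ in place of $v(\pi)$. Then $F=h\circ v$. The first element of $h(u)_j$ is $(j,u|_{S_j})$, so $v\circ h=\Phi$.

It follows that $v\circ F=\Phi\circ v$ and $h\circ\Phi=F\circ h$. Thus $v$ and $h$ carry periodic points to periodic points. Their two compositions permute the respective sets of periodic points. Hence $v$ is a bijection between these sets that preserves the dynamics. ∎

### Proof of Theorem 1

The ten-vertex graph was given in Section 2.

*Part 1.* Take one register $\mathbb Z_\ell$ with $I(x)=\{x-1\}$. The map $F$ adds one to every entry of the ordering, so every cycle has length $\ell$. Apply Theorem 5.

*Part 2.* Let the desired lengths be $2\ell_1,\dots,2\ell_r$. For sufficiently large $m$, choose a map on $\{0,1\}^m$ with disjoint cycles of lengths $\ell_1,\dots,\ell_r$ that sends every other point into the first cycle. Apply Lemma 6 and Theorem 5.

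*Part 3.* Take one register $\{e,x,y\}$ with
$$I(e)=\{e,x,y\},\qquad I(x)=\{e,y\},\qquad I(y)=\{x\}.$$
After one update, $e$ is first. From the second update on, the order is $(e,x,y)$. So the associated graph has LexCycle 2.

Deleting $a_e,b_e,c_e,d_e$ leaves exactly the graph of the network with $I(x)=\{y\}$ and $I(y)=\{x\}$. This network exchanges its two states, so the subgraph has LexCycle 4. ∎

### Proof of Theorem 3

For $n\ge2$, we have $\mathrm{LexCycle}(G)=2$ exactly when $T^{n!+2}\sigma=T^{n!}\sigma$ for every ordering $\sigma$. This can be checked in polynomial space.

For hardness, we use the standard device of restarting a computation with a clock. Fix a deterministic polynomial-space machine and an input. Encode configurations by $s\ge1$ bits, where $s$ is polynomial in the input length. We may assume that there is a unique accepting configuration $z_+$. Let $z_0$ be the initial configuration. The transition map extends to a map $\mathrm{next}$ on $\{0,1\}^s$ computed by a circuit constructible in polynomial time.

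On $\{0,1\}^s\times\{0,\dots,2^s-1\}$, define
$$f(z,c)=\begin{cases}
(z_+,0)&\text{if }z=z_+,\\
(z_0,0)&\text{if }z\ne z_+\text{ and }c=2^s-1,\\
(\mathrm{next}(z),c+1)&\text{otherwise.}
\end{cases}$$
If the machine accepts, it does so within $2^s-1$ steps. Every orbit of $f$ then reaches the fixed point $(z_+,0)$, after at most one restart. If it does not accept, $(z_0,0)$ lies on a cycle of length $2^s>1$.

Compute $f$ by a polynomial-size circuit whose gates have one or two inputs. By inserting copying gates, arrange it in levels $0,\dots,d$, where level $0$ is the input, level $d$ is the output, and each gate reads only the preceding level. Identify level $0$ with level $d$. Updating all gates simultaneously now defines a map $\Phi$ in which every coordinate depends on at most two variables.

Along any orbit of $\Phi$, let $y_i$ be the contents of level $d$ at time $i$. Then $y_{i+d}=f(y_i)$. Also, the contents of level $j$ at time $i+j$ are a fixed function of $y_i$.

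If the machine accepts, $y_i$ is eventually constant on every orbit, and hence so is every level. All cycles of $\Phi$ then have length one. Otherwise, an orbit with $y_0=(z_0,0)$ never becomes constant, so $\Phi$ has a longer cycle.

Lemma 6 and Theorem 5 now give, in polynomial time, a three-layered graph that has LexCycle 2 exactly when the machine accepts. ∎

## 6. The lower bound in Theorem 2

Storing bits gives periods of at most $2^{O(n)}$. To obtain longer periods we store permutations, and keep almost all of them in forward registers.

### 6.1 A machine that counts with permutations

Let $k\ge3$. A *wheel* is a linear order of $\mathbb Z_k$. We also view it as an array $w$, in which cell $x$ contains the rank $w(x)\in\{0,\dots,k-1\}$ of $x$.

A permutation $g$ of $\mathbb Z_k$ transforms the wheel $(x_1,\dots,x_k)$ into $(g(x_1),\dots,g(x_k))$. In the array, it moves the entry of cell $x$ to cell $g(x)$. Let $\Gamma$ consist of the identity, the two rotations $x\mapsto x\pm1$, and the transposition $(0\ 1)$.

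A *program* for $m$ wheels is a finite set of instructions. Each instruction names a wheel, an element $g\in\Gamma$, and two successor instructions. It tests whether $w(0)<w(1)$ on that wheel, applies $g$ to the wheel, and passes to the successor selected by the test.

**Lemma 7.** There is an absolute constant $\mu$ with the following property. For all $m>\mu$ and $k\ge3$, some program for $m$ wheels with $O(m)$ instructions has a run in which at least $(k!)^{m-\mu}$ distinct tuples of wheels each occur infinitely often. The implied constant is independent of $k$.

*Proof.* Each routine below uses a bounded number of instructions and auxiliary wheels, independently of $k$ and $m$.

*Counters.* Represent $v\in\mathbb Z_k$ by the array $w(x)=(x+v-1)\bmod k$. The rotations increment and decrement $v$. The test $w(0)<w(1)$ fails exactly when $v=0$.

To clear a counter, decrement it until it is zero. To copy it, count it down while incrementing two cleared counters, and then use one of these to restore it. To test two counters for equality, decrement copies of both until the first is zero, and test the second.

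*Array access.* Let a counter hold $i<k-1$. To compare or exchange cells $i,i+1$ of a wheel, apply $x\mapsto x-1$ exactly $i$ times, act on cells $0,1$, and rotate back.

Let two counters hold $i<j$. To compare or exchange cells $i,j$, move the entry of cell $j$ to cell $i+1$ by adjacent exchanges. Act on cells $i,i+1$, and then repeat the adjacent exchanges in reverse order. The outcome of a comparison is remembered by branching to separate copies of the remaining instructions of the routine.

*Lexicographic successor.* We use the classical algorithm [6, Section 7.2.1.2, Algorithm L]. Find the largest $i<k-1$ with $w(i)<w(i+1)$.

- If $i$ exists, find the largest $j$ with $w(j)>w(i)$, exchange cells $i,j$, and reverse cells $i+1,\dots,k-1$.
- Otherwise, reverse the whole array and report a *carry*.

This needs only the routines above. Repeated calls cycle through all $k!$ arrays, with exactly one carry per cycle.

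Let $\mu$ be the number of counters used. Give each of the other $m-\mu$ wheels its own copy of the successor routine. All copies share the counters and initialise them when called. After a carry, pass to the routine of the next wheel. If there is no carry, or no next wheel, return to the routine of the first wheel.

This program has $O(m)$ instructions. It counts forever, cyclically, with $m-\mu$ digits in base $k!$. ∎

### 6.2 Implementing the machine

**Lemma 8.** Suppose a program with $\ell$ instructions for $m\ge2$ wheels has a run in which $M$ distinct tuples of wheels each occur infinitely often. Then some network with $m+2$ registers and
$$|X|=(m+7)k+4m\ell,\qquad |Y|\le8k+4m\ell$$
has a cycle of length at least $M$.

*Proof.* First we make the wheels circulate in a queue. A *control state* records the current instruction and the index of the wheel at the front. Let $Z$ be the set of the $m\ell$ control states.

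In control state $z$, remove the front wheel, and let $\beta\in\{0,1\}$ be whichever of $0,1$ comes first in it. Apply a permutation $g_z\in\Gamma$ to the wheel, append it to the queue, and pass to a control state $\delta(z,\beta)$.

If the current instruction names the front wheel, choose $g_z$ and $\delta$ to execute it. Otherwise, let $g_z$ be the identity and keep the instruction unchanged. In both cases, advance the wheel index cyclically. This queue machine simulates the program. Its configuration, consisting of the control state and the queue, determines the tuple of wheels.

The network has the following registers, in this order:
$$K=Z\times\{0,1\},\qquad H=\Gamma\times\mathbb Z_k,\qquad W_1,\dots,W_{m-1},\qquad E=\{e_u:u\in K\cup H\}.$$
Here $W_i=\{x^{(i)}:x\in\mathbb Z_k\}$ is a copy of $\mathbb Z_k$. The input sets are
$$\begin{aligned}
I(z,\beta)&=\{u\in K:\delta(u)=z\}\cup\{\beta^{(m-1)},e_{(z,\beta)}\},\\
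I(g,x)&=\{u\in K:g_{\delta(u)}=g\}\cup\{x^{(m-1)},e_{(g,x)}\},\\
I(y^{(1)})&=\{(g,x)\in H:g(x)=y\},\\
I(y^{(i)})&=\{y^{(i-1)}\}\qquad(2\le i\le m-1),\\
I(e_u)&=\{e_u\}.
\end{aligned}$$
The input sets within each register are distinct; ensuring this is the only purpose of $E$. All the $W_i$ are forward, so the size bounds hold.

Decode a network state as a configuration as follows.

- The control state is $z=\delta(u)$, where $u$ is the first element of $K$.
- The first $m-1$ wheels of the queue are the orders of $W_{m-1},\dots,W_1$.
- The last wheel is obtained by listing $g(x)$ as $(g,x)$ runs through $H$ in order, and keeping only first occurrences.

We check that one update of the network performs one step of the queue machine. Let $\beta$ be whichever of $0,1$ comes first in $W_{m-1}$. Note that $u$ is the first element of all of $X$.

*The register $K$.* The elements of $K$ whose input sets contain $u$ are $(z,0)$ and $(z,1)$, so they come first after the update. Their comparison is decided in $W_{m-1}$, in favour of $(z,\beta)$. The new control state is therefore $\delta(z,\beta)$.

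*The register $H$.* The elements of $H$ whose input sets contain $u$ are the $k$ pairs $(g_z,x)$. They come first after the update, ordered as in $W_{m-1}$. So the new last wheel is $g_z$ applied to the old front wheel.

*The registers $W_i$.* The new order of $W_1$ is the order of first occurrences of the values $g(x)$ in the old order of $H$. This is the old last wheel. For $i\ge2$, the register $W_i$ copies $W_{i-1}$. So the rest of the queue advances by one place.

Every configuration whose control state lies in the image of $\delta$ is decoded from some network state. For the last wheel, put the pairs $(\mathrm{id},x)$ first in $H$, in the desired order.

Start the network in a state representing the given run after one step of the queue machine. Each of the $M$ tuples is decoded infinitely often along its orbit. The final cycle of this orbit therefore has at least $M$ states. ∎

### 6.3 Choice of parameters

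By Lemmas 7 and 8 and Theorem 5, there is an absolute constant $\kappa$ such that, for all sufficiently large $m$ and all $k\ge3$, some three-layered graph with at most
$$(2m+30)k+\kappa m^2$$
vertices has LexCycle at least $(k!)^{m-\mu}$.

For large $n$, take
$$m=\lceil\ln n\rceil,\qquad k=\left\lfloor\frac{n-\kappa m^2}{2m+30}\right\rfloor.$$
The graph has at most $n$ vertices. Moreover, $(m-\mu)k=n/2-O(n/\ln n)$ and $\ln k=\ln n-\ln\ln n-O(1)$. Since $\ln k!\ge k(\ln k-1)$,
$$\ln\Lambda(n)\ge(m-\mu)k(\ln k-1)\ge\frac n2(\ln n-\ln\ln n)-O(n).$$
This is the lower bound in Theorem 2. ∎

## 7. The upper bound in Theorem 2

We use two published results about an $n$-vertex cocomparability graph.

- For every ordering $\sigma$, the ordering $T^n\sigma$ is a cocomparability ordering [4]. This is also stated as Theorem 1.1 of [1].
- If $\sigma$ is a cocomparability ordering, every nonadjacent pair appears in opposite orders in $\sigma$ and $T\sigma$. This is the Flipping Lemma [2], also proved in [1, Section 3].

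Fix a cycle of $T$, and write it as a periodic sequence $(\sigma_i)_{i\in\mathbb Z}$. By the first result, every $\sigma_i$ is a cocomparability ordering. Call $\sigma_i$ even or odd according to the parity of $i$.

Let $P^-(x)$ and $P^+(x)$ be the sets of non-neighbours of $x$ that precede and follow $x$ in $\sigma_0$. By the Flipping Lemma, the non-neighbours preceding $x$ form the set $P^-(x)$ in every even sweep, and the set $P^+(x)$ in every odd sweep.

Partition the vertices into *lower classes* according to the value of $P^-$, and into *upper classes* according to the value of $P^+$.

**Lemma 9.** The following statements hold for the even sweeps of the cycle.

(a) Two vertices of the same lower class appear in the order opposite to that in the preceding sweep.

(b) If $x,y$ are in different lower classes, then $x$ precedes $y$ exactly when $P^-(y)$ beats $P^-(x)$ with respect to the current sweep.

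(c) The orders inside the lower classes determine the sweep.

The same statements hold for odd sweeps, with upper classes and $P^+$.

*Proof.* Suppose $x$ precedes $y$, and let $S$ be the set of vertices preceding $x$. The non-neighbours of $x$ in $S$ form $P^-(x)$, and those of $y$ form $P^-(y)\cap S$. If $P^-(x)=P^-(y)$, these sets agree, and (R2) gives (a).

Suppose instead that $P^-(x)\ne P^-(y)$. If $P^-(y)\cap S=P^-(x)$, then $P^-(y)$ properly contains $P^-(x)$ and so beats it. Otherwise, the first vertex of $P^-(x)\triangle P^-(y)$ lies in $S$ and is the first vertex distinguishing $x,y$. By (R1) it is adjacent to $x$, so it lies in $P^-(y)$. Again $P^-(y)$ beats $P^-(x)$. Exactly one of two distinct sets beats the other, so (b) follows.

For (c), suppose two distinct even sweeps agree inside all lower classes. At their first difference, let one visit $x$ and the other visit $y$. Then $x,y$ appear in opposite orders in the two sweeps, so they lie in different lower classes. Both $P^-(x)$ and $P^-(y)$ lie in the common initial segment. By (b), the two sweeps order $x,y$ in the same way, a contradiction.

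The odd case is symmetric. ∎

Let the lower classes have sizes $n_1,\dots,n_d$. By Lemma 9(c) and the inequality $a!\,b!\le(a+b-1)!$ for $a,b\ge1$, the number of distinct even sweeps is at most
$$n_1!\cdots n_d!\le(n-d+1)!. \tag{3}$$

By Lemma 9(b), each lower class is consecutive in every even sweep, and the class with $P^-=\emptyset$ comes first. So the lower classes can appear in at most $(d-1)!$ orders.

We claim that this order of classes determines the following odd sweep. By the odd version of Lemma 9(c), it suffices to determine the order of any two vertices $x,y$ of one upper class.

- If they lie in different lower classes, the odd version of Lemma 9(a) shows that their order is opposite to the order of those classes in the even sweep.
- If they also share a lower class, their order reverses at every step of the cycle. It is therefore the same in all odd sweeps.

This proves the claim. Hence the number of distinct odd sweeps is at most
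$$(d-1)!. \tag{4}$$

The map $T$ is injective on the cycle and carries the set of even sweeps onto the set of odd sweeps. So these sets have the same size. By (3) and (4), the cycle has length at most
$$2\min\{(n-d+1)!,\ (d-1)!\}\le2\,\lfloor n/2\rfloor!,$$
because $(n-d+1)+(d-1)=n$. This bound is nondecreasing in $n$, which completes the proof of Theorem 2. ∎
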